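# Dobbertin's conjecture on balanced Boolean functions is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{nlb}(n)$ be the largest nonlinearity of a balanced Boolean function in $n$ variables. Dobbertin conjectured in 1994 that $\mathrm{nlb}(2m)=2^{2m-1}-2^m+\mathrm{nlb}(m)$. We disprove this for every even $m\ge 6$ and every odd $m\ge 201$. The conjecture fails even in order of magnitude: the loss of nonlinearity against a bent function is $o(2^{n/4})$. We also improve the general upper bound, and obtain $\mathrm{nlb}(10)=492$ and $\mathrm{nlb}(12)=2012$. The smallest counterexample therefore has exactly 12 variables.

## 1. Introduction

We write Boolean functions as maps $f:\mathbb F_2^n\to\{\pm1\}$. For any real function $f$ put
$$\hat f(a)=\sum_x f(x)(-1)^{a\cdot x}.$$
A Boolean function is *balanced* if $\hat f(0)=0$, and *bent* if $|\hat f|=2^{n/2}$ everywhere. Its nonlinearity is $2^{n-1}-\frac12\max|\hat f|$. Define
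$$RB(n)=\min_{f\text{ balanced}}\ \max_a|\hat f(a)|,\qquad\text{so that}\qquad \mathrm{nlb}(n)=2^{n-1}-\tfrac12RB(n).$$
Parseval's identity gives the strict inequality $RB(n)>2^{n/2}$.

### Previous results

Dobbertin [3] proved
$$RB(2m)\le 2^m+RB(m) \tag{1}$$
and conjectured that equality always holds. Seberry, Zhang and Zheng [7] gave a closely related construction. To our knowledge, (1) has never been improved for any $m$; see [4, 5]. For $n=12$ it gives nonlinearity 2010.

Zhang and Xiao [8] conjectured that a $t$-resilient function in an even number $n\ge12$ of variables, with $t\le n/2-2$, has nonlinearity at most $2^{n-1}-2^{n/2-1}-2^{\lfloor n/4\rfloor+t-1}$. For $t=0$ this says that $RB(n)\ge 2^{n/2}+2^{\lfloor n/4\rfloor}$.

Schmidt [6] proved a different conjecture of Dobbertin, namely $RB(n)/2^{n/2}\to1$. Together with (1), this gives
$$RB(2m)\le 2^m+(1+o(1))\,2^{m/2}.$$

The best general lower bound was $RB(2m)\ge2^m+4$ for $m\ge2$, and equality in (1) is classical for $m\le3$. Recently Lou, Xu and Wang [4] proved $RB(8)=24$, which confirms the conjecture for $m=4$. They asked whether $\mathrm{nlb}(10)=494$, and whether $RB(2m)\ge 2^m+8$ for all $m\ge4$ (their Open Problems 3 and 4).

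### New results

**Theorem A.** For every even $m\ge6$,
$$RB(2m)\le 2^m+2^{m/2}.$$

**Theorem B.** For every odd $m\ge201$ we have $RB(2m)<2^m+2^{m/2}$. Moreover, as $m\to\infty$ through all integers,
$$RB(2m)\le 2^m+O\!\left(2^{m/2}\Big(\frac{\log m}{m}\Big)^{1/4}\right).$$

**Theorem C.** For every $m\ge5$,
$$RB(2m)\ge 2^m+8.$$

Since $RB(m)>2^{m/2}$, Theorems A and B disprove Dobbertin's conjecture in the stated ranges. Theorem B also disproves the case $t=0$ of the Zhang–Xiao conjecture for all large even $n$. Theorem C answers both questions from [4].

**Corollary.** We have $\mathrm{nlb}(10)=492$ and $\mathrm{nlb}(12)=2012$. Dobbertin's conjecture holds for $m\le5$ and first fails at $m=6$.

*Proof.* The number $RB(5)$ is a multiple of 4 exceeding $\sqrt{32}$, and $x_1x_2+x_3x_4+x_5$ shows that it equals 8. So (1) and Theorem C give $RB(10)=40=2^5+RB(5)$. Theorems A and C give $RB(12)=72$. The cases $m\le4$ were recalled above. ∎

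### Method

We start from Abdukhalikov's treatment [1] of functions that are linear on the elements of a spread. Summing over one subspace at a time turns a Walsh coefficient into an incidence count, which can then be controlled by the choice of a geometric configuration. In [1] the configuration is a line oval. Equivalently, one has a bijection $J$ such that $a\mapsto J(a)+ta$ is two-to-one for every $t\neq0$; see also Carlet and Mesnager [2].

Dobbertin balances a bent function by changing it on one subspace. We distribute the change over several subspaces, so that the imbalance is removed by an incidence count (Section 2). We arrange that the resulting errors cancel outside a set $L$ of frequencies. A second modification lowers the Walsh spectrum on $L$ and raises it only slightly elsewhere. In Theorem B, the line-oval maps $a\mapsto a^2+ta$ let us match the sizes of the two modifications in every large dimension.

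**Notation.** The symbol $[P]$ is 1 if $P$ holds and 0 otherwise, and $\mathrm{tr}$ is the absolute trace. Any nondegenerate symmetric bilinear form may serve as the dot product, since changing it only permutes the frequencies. We use the following identity, valid in a finite field $F$ of characteristic 2 for $\kappa\ne0$. It follows by summing over $\xi$ first.
$$\sum_{\xi,\eta\in F}(-1)^{\mathrm{tr}(\kappa\xi(\eta+\tau)+a\xi+b\eta)}=|F|\,(-1)^{\mathrm{tr}(b(a/\kappa+\tau))}. \tag{2}$$

## 2. Balancing along several subspaces

**Lemma 1.** Let $m=N+j$ with $j\ge2$, and put $K=2^{j-1}$. Let $Z$ be an $\mathbb F_2$-space of dimension $2N$. Suppose we are given:

- subspaces $A_1,\dots,A_K\subseteq Z$ of dimension $N$, and a bent function $h_0$ on $Z$ that equals 1 on each of them;
- a set $S\subseteq\mathbb F_2^j\times Z$ such that $\#\{x:(x,z)\in S\}=\#\{t:z\in A_t\}$ for every $z\in Z$;
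- a number $T\ge0$, and Boolean functions $h_u$ on $Z$ for $u\in\mathbb F_2^j\setminus\{0\}$, such that
$$2^j|\hat h_u(\zeta)|+2|\hat 1_S(u,\zeta)|\le2^m+T\qquad(u\ne0,\ \zeta\in Z). \tag{3}$$

Then $RB(2m)\le2^m+T$.

*Proof.* On $\mathbb F_2^j\times\mathbb F_2^j\times Z$ define
$$f(x,y,z)=(-1)^{x\cdot y}h_y(z)-2\,[y=0]\,1_S(x,z).$$
If $(x,z)\in S$, then $z$ lies in some $A_t$, so $h_0(z)=1$. Hence $f$ takes values $\pm1$. Summing over $x$ first gives
$$\hat f(u,\beta,\zeta)=2^j(-1)^{\beta\cdot u}\hat h_u(\zeta)-2\,\hat1_S(u,\zeta). \tag{4}$$
For $u\neq0$, this is bounded by (3).

For $u=0$, let $\nu(\zeta)=\#\{t:\zeta\in A_t^\perp\}$. Then
$$\hat1_S(0,\zeta)=\sum_t\hat1_{A_t}(\zeta)=2^N\nu(\zeta).$$
If $\nu(\zeta)=0$, then $|\hat f(0,\beta,\zeta)|=2^m$.

Poisson summation gives $\sum_{\zeta\in A_t^\perp}\hat h_0(\zeta)=2^{2N}$. This sum has $2^N$ terms, each equal to $\pm2^N$, so $\hat h_0=2^N$ on $A_t^\perp$. Thus, if $\nu(\zeta)>0$,
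$$\hat f(0,\beta,\zeta)=2^m\big(1-\nu(\zeta)/K\big)\in[0,2^m].$$
Finally $\nu(0)=K$, so $f$ is balanced. ∎

## 3. Proof of Theorem A

Let $m\ge6$ be even. We apply Lemma 1 with $j=2$ and $N=m-2$. Put
$$k=\frac{m-6}2,\qquad e=\frac{m+2}2,\qquad c=2^{m/2},$$
so that $k+e=N$. Let $Z=\mathbb F_2^k\times\mathbb F_2^e\times\mathbb F_2^e\times\mathbb F_2^k$, with points $(z_0,z_1,z_2,z_3)$. The bent function
$$h_0=(-1)^{z_0\cdot z_3+z_1\cdot z_2}$$
equals 1 on $A_1=\{z_2=z_3=0\}$ and on $A_2=\{z_1=z_3=0\}$.

**The set $S$.** Identify $\mathbb F_2^N$ linearly with $F\times F$, where $|F|=2^{N/2}\ge4$. Choose $\omega\in F\setminus\mathbb F_2$, and define $\theta:\mathbb F_2^N\to\mathbb F_2^2$ by
$$\theta(\xi,\eta)=(\mathrm{tr}(\xi\eta),\mathrm{tr}(\omega\xi\eta)).$$
Fix a nonzero $\lambda\in\mathbb F_2^2$ and put
$$S=\{(\theta(z_0,z_1);\,z_0,z_1,0,0)\}\ \cup\ \{(\theta(z_0,z_2)+\lambda;\,z_0,0,z_2,0)\}.$$
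The two graphs are disjoint because $\lambda\neq0$. So $S$ has the required fibres.

Fix $u\ne0$. By (2), the transform of $(-1)^{u\cdot\theta}$ is $2^{N/2}(-1)^Q$, where $Q$ is a quadratic form with nondegenerate polar form $B$. Therefore
$$\hat1_S(u,\zeta)=2^{N/2}\Big((-1)^{Q(\zeta_0,\zeta_1)}+(-1)^{u\cdot\lambda+Q(\zeta_0,\zeta_2)}\Big).$$
It follows that
$$2|\hat1_S(u,\zeta)|=2c\,1_L(\zeta),\qquad L=\{\zeta:Q(\zeta_0,\zeta_1)+Q(\zeta_0,\zeta_2)=u\cdot\lambda\}. \tag{5}$$

Put $\gamma=\zeta_1+\zeta_2$. Write $Q(0,\gamma)=\gamma\cdot C\gamma$ and $B((\zeta_0,\zeta_1),(0,\gamma))=\gamma\cdot\Lambda(\zeta_0,\zeta_1)$, with $C$ and $\Lambda$ linear. Since $B$ is nondegenerate, $\Lambda$ maps onto $\mathbb F_2^e$. With $\delta=C\gamma+\Lambda(\zeta_0,\zeta_1)$ we have
$$Q(\zeta_0,\zeta_1)+Q(\zeta_0,\zeta_2)=\gamma\cdot\delta,$$
and the linear map $\zeta\mapsto(\gamma,\delta)$ is onto $\mathbb F_2^{2e}$. Extend it to an invertible linear map $D:\zeta\mapsto(\gamma,\delta,\rho)$, where $\rho\in\mathbb F_2^{2k}$. In these coordinates $L=\{\gamma\cdot\delta=u\cdot\lambda\}$.

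**The function $h_u$.** On $\mathbb F_2^e\times\mathbb F_2^e$ define the Boolean functions
$$p_0(x,y)=(-1)^{x\cdot y}-2[x=y=0],\qquad p_1(x,y)=(-1)^{x\cdot y}-2[y=0,\ x\ne0].$$
Their transforms are
$$\hat p_0(\gamma,\delta)=2^e(-1)^{\gamma\cdot\delta}-2,\qquad \hat p_1(\gamma,\delta)=2^e(-1)^{\gamma\cdot\delta}-2^{e+1}[\gamma=0]+2.$$
So $|\hat p_i|\le2^e+2$ everywhere, and $|\hat p_i|=2^e-2$ whenever $\gamma\cdot\delta=i$.

Let $b$ be a bent function in $2k$ variables, with $b=1$ if $k=0$. Put
$$H(x,y,w)=p_{u\cdot\lambda}(x,y)\,b(w),\qquad h_u=H\circ(D^{\mathsf T})^{-1}.$$
Then $\hat h_u(\zeta)=\hat H(D\zeta)$. Since $4\cdot2^k(2^e\pm2)=2^m\pm c$, we get
$$4|\hat h_u|=2^m-c\ \text{ on }L,\qquad 4|\hat h_u|\le2^m+c\ \text{ off }L.$$
Together with (5), this is (3) with $T=c$. ∎

### An explicit function in 12 variables

Let $x,y,\xi_1,\eta_1,\xi_2,\eta_2\in\mathbb F_4$, and write $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,\eta_2)$. Put $f=(-1)^{\phi}$, where
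$$\phi=\begin{cases}
\mathrm{tr}(\xi_1\xi_2+\eta_1\eta_2)+[\xi_2=\eta_2=0,\ x=\xi_1\eta_1]+[\xi_1=\eta_1=0,\ x=\xi_2\eta_2+1],&y=0,\\
\mathrm{tr}(x+\xi_1\eta_1+\xi_2\eta_2)+[\xi=\eta=0],&y=1,\\
\mathrm{tr}\big(y(x+\xi_1\eta_1+\xi_2\eta_2)\big)+[\eta=0,\ \xi\ne0],&y\notin\mathbb F_2.
\end{cases}$$
Let $u,\beta,a_i,b_i$ be dual to $x,y,\xi_i,\eta_i$ under the trace form. Put $\psi=(-1)^{\mathrm{tr}}$, and for $u\ne0$ put $\sigma=\psi((a_1b_1+a_2b_2)/u)$. By (2) and (4),
$$\hat f=\begin{cases}
64\,\psi(a_1a_2+b_1b_2)-32[a_1=b_1=0]-32[a_2=b_2=0],&u=0,\\
\psi(\beta)(64\sigma-8)-8\,\psi(a_1b_1)(1+\sigma),&u=1,\\
\psi(\beta u)\big(64\sigma-128[a_1=a_2=0]+8\big)-8\,\psi(a_1b_1/u)(1-\sigma),&u\notin\mathbb F_2.
\end{cases}$$
Thus $\hat f(0)=0$, and the spectrum is distributed as follows.

| Absolute value | 0 | 32 | 40 | 56 | 64 | 72 |
|---|---|---|---|---|---|---|
| Number of frequencies | 4 | 120 | 752 | 128 | 900 | 2192 |

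The squares sum to $2^{24}$, as Parseval's identity requires. The nonlinearity is $2048-36=2012$.

## 4. Proof of Theorem B

**Proposition 2.** Let $j\ge2$ and $K=2^{j-1}$, and let $p$ be the odd member of $\{j,j+1\}$. If $m\equiv j\pmod2$ and $m+j\ge pK(4K+1)$, then
$$RB(2m)\le2^m+\tfrac52\cdot2^{(m-j)/2}.$$

*Deduction of Theorem B.* The choice $j=3$ covers all odd $m\ge201$, and $\frac52\cdot2^{-3/2}<1$.

In general $pK(4K+1)\le2j4^j$. For large $m$, take the largest $j\equiv m\pmod 2$ with $2j4^j\le m$. Then $j=O(\log m)$ and $2(j+2)4^{j+2}>m$. Hence $2^{-j/2}=O((\log m/m)^{1/4})$. ∎

The rest of this section proves Proposition 2.

### 4.1. Lowering a spectrum on a prescribed set

The following lemma modifies a Maiorana–McFarland bent function.

**Lemma 3.** Let $X$ and $G$ be $\mathbb F_2$-spaces with $\dim X=N$ and $|G|=K$. For $t\in G$ let $P_t=J+M_t:X\to X$ be an affine map, where $J$ is a linear bijection and $M_t(a)$ is additive in $t$ for each $a$. Suppose that the images $Y_t=P_t(X)$, for $t\ne0$, satisfy:

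1. each $Y_t$ has dimension $d$;
2. the $Y_t$ are pairwise disjoint;
3. $P_t$ is injective on $J^{-1}(Y_t)$.

Let $L=\{(a,b):b\cdot M_t(a)=0\text{ for all }t\in G\}$. Then there is a Boolean function $h$ on $X\times X$ with
$$|\hat h(a,b)|\le\big|2^N-2^{d+1}K\,1_L(a,b)\big|+2^{d+1}.$$

*Proof.* Put $\varphi(a)=P_t(a)$ if $J(a)\in Y_t$ for some $t\neq0$, and $\varphi(a)=J(a)$ otherwise. By conditions 2 and 3, $\varphi$ is a permutation of $X$ that maps $J^{-1}(Y_t)$ onto $Y_t$. Let $\pi=\varphi^{-1}$. Then $P_t(\pi(\eta))=\eta$ for $\eta\in Y_t$.

Let $U_t$ be the kernel of the linear part of $P_t$, so that $|U_t^\perp|=2^d$ for $t\ne0$. Define
$$h(\xi,\eta)=(-1)^{\xi\cdot\pi(\eta)}\Big(1-2\sum_{t\ne0}[\eta\in Y_t,\ \xi\in U_t^\perp]\Big).$$
By condition 2 this is Boolean. Summing over $\xi$ gives
$$\sum_\xi h(\xi,\eta)(-1)^{a\cdot\xi}=2^N[\eta=\varphi(a)]-2^{d+1}\sum_{t\ne0}[\eta\in Y_t,\ a+\pi(\eta)\in U_t].$$
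The last bracket equals $[\eta=P_t(a)]$. Hence
$$\begin{aligned}\hat h(a,b)&=2^N(-1)^{b\cdot\varphi(a)}-2^{d+1}\sum_{t\ne0}(-1)^{b\cdot P_t(a)}\\
&=2^N(-1)^{b\cdot\varphi(a)}-2^{d+1}(-1)^{b\cdot J(a)}\big(K\,1_L(a,b)-1\big),\end{aligned}$$
by orthogonality of the characters of $G$. On $L$ we have $b\cdot\varphi(a)=b\cdot J(a)$, and the bound follows. ∎

### 4.2. The configuration

Put $N=m-j$, which is even, and $c=2^{N/2+1}$. Define integers $e,r,g$ by
$$\frac N2+j=Ke+\frac{pK}2+r\quad(0\le r<K),\qquad g=\frac N2-(K-1)e-p(K-1+r). \tag{6}$$
The hypothesis on $m$ gives $e\ge2pK$. Therefore
$$Ke+g-\frac N2=e-p(K-1+r)\ge2p\ge2j. \tag{7}$$
By (6) and (7), $g\ge j+pK/2+r\ge j$.

Let $G=\mathbb F_2^{j-1}$, regarded as a subspace of $\mathbb F_2^j$. Let $X$ be the direct sum of the finite fields $F_i$ listed below, which we call *blocks*. The dot product on $X$ is $\sum_i\mathrm{tr}(a_ib_i)$.

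Each block has degree at least $j$ over $\mathbb F_2$. In each block fix an $\mathbb F_2$-linear embedding of $\mathbb F_2^j$, and use it to regard $t\in G$ and $u\in\mathbb F_2^j$ as field elements. Each block carries a linear bijection $J_i$, linear maps $\ell_i,\tau_i:G\to F_i$, and an element $\omega_i$, as follows.

| Type | Number of blocks | Degree | $J_i(a)$ | $\ell_i(t)$ | $\tau_i(t)$ | $\omega_i$ |
|---|---|---|---|---|---|---|
| I | two for each $v\in G\setminus\{0\}$ | $e$ | $a$ | $t\cdot v$ | $0$ | $0$ in one, $1$ in the other |
| II | one for each $v\in G\setminus\{0\}$ | $p$ | $a$ | $t\cdot v$ | $t$ | any element outside $\mathbb F_2$ |
| III | $r$ | $p$ | $a^2$ | $t$ | $0$ | any element outside $G$ |
| IV | one | $g$ | $a$ | $0$ | $0$ | $1$ |
| V | one | $g+p(K-1+r)$ | $a$ | $0$ | $0$ | $0$ |

Here $t\cdot v\in\mathbb F_2$ is the dot product of $G$. By (6), $\dim X=N$. Define
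$$J(a)_i=J_i(a_i),\qquad M_t(a)_i=\ell_i(t)a_i+\tau_i(t),\qquad P_t=J+M_t.$$
We check the three conditions of Lemma 3 for $t\neq0$.

*Condition 1.* On a block of type I or II, $P_t$ is constant if $t\cdot v=1$, and is a translation otherwise. Exactly $K/2$ vectors $v$ have $t\cdot v=1$. On a block of type III, $P_t$ is the two-to-one map $a\mapsto a^2+ta$. On types IV and V it is the identity. So $Y_t$ has codimension $Ke+pK/2+r=N/2+j$, and $d=N/2-j$.

*Condition 2.* Distinct nonzero $s,t\in G$ are linearly independent, so some $v$ has $s\cdot v=t\cdot v=1$. On the type II block of $v$, the maps $P_s$ and $P_t$ are the different constants $s$ and $t$.

*Condition 3.* This can be checked block by block, and it is clear for translations and constants. On a block of type III, the image of $a^2+ta$ is $\{\eta:\mathrm{tr}(\eta/t^2)=0\}$. Its preimage under squaring is the subspace $\{a:\mathrm{tr}(a/t)=0\}$. Since $p$ is odd, $\mathrm{tr}(1)=1$, so this subspace meets the kernel $\{0,t\}$ trivially.

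Let $h$ and $L$ be given by Lemma 3, and let $Z=X\times X$. For $u\ne0$ put $h_u(\xi,\eta)=h(u\xi,\eta)$, with multiplication taken blockwise. Then $\hat h_u(a,b)=\hat h(a/u,b)$. Since $2^{j+d+1}=c$ and $Kc\le2^m$, we obtain
$$2^j|\hat h_u(a,b)|\le2^m+c-Kc\,1_L(a/u,b). \tag{8}$$

### 4.3. The subspaces $A_t$

For $t\in G$ put
$$\kappa_i(t)=\omega_i+\ell_i(t),\qquad I_t=\{i:\kappa_i(t)\ne0\}.$$
The set $I_t$ consists of exactly one block from each type I pair, together with all blocks of types II, III and IV. Their degrees sum to $N/2$.

Write $Z=\bigoplus_iZ_i$ with $Z_i=F_i\times F_i$, and put $A_t=\bigoplus_{i\in I_t}Z_i$. Then $\dim A_t=N$. If $s\ne t$, then $I_s$ and $I_t$ choose different blocks in exactly $K/2$ pairs. So
$$\dim(A_s\cap A_t)=N-Ke. \tag{9}$$

For $z\in Z$, let $z_{v,0}$ and $z_{v,1}$ be its components in the type I pair of $v$. Let $z_+$ be its component in types II–IV, and $z_-$ its component in type V. The last two have the same dimension. In any binary coordinates on these components,
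$$h_0(z)=(-1)^{z_+\cdot z_-+\sum_vz_{v,0}\cdot z_{v,1}}$$
is bent and equals 1 on every $A_t$.

### 4.4. The set $S$

Define $\theta_t:A_t\to\mathbb F_2^j$ by requiring, for all $u\in\mathbb F_2^j$,
$$u\cdot\theta_t(\xi,\eta)=\sum_{i\in I_t}\mathrm{tr}\left(\frac{u\,\xi_i(\eta_i+\tau_i(t))}{\kappa_i(t)}\right).$$
This is possible because the right side is linear in $u$. Let $\Gamma_t=\{(\theta_t(z),z):z\in A_t\}$.

For $i\notin I_t$ we have $\kappa_i(t)=\tau_i(t)=0$. So for $u\ne0$, identity (2) gives
$$\hat1_{\Gamma_t}(u,a,b)=2^{N/2}(-1)^{\sum_i\mathrm{tr}(b_i\omega_ia_i/u)}\,(-1)^{b\cdot M_t(a/u)}.$$
Summing over $t$, we get
$$\Big|\sum_{t\in G}\hat1_{\Gamma_t}(u,a,b)\Big|=2^{N/2}K\,1_L(a/u,b). \tag{10}$$

The graphs $\Gamma_t$ may overlap, so we must replace their multiset union by a set. Write $z=(z_*,z')$, where $z_*\in Z_*$ is the type IV component. Then
$$A_t=Z_*\oplus A_t',\qquad \theta_t(z)=\theta_*(z_*)+\theta_t'(z'),$$
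where $\theta_*$ does not depend on $t$.

Let $\mu(z')=\#\{t:z'\in A_t'\}$, which is at most $K<2^j$. Choose a set $\Omega(z')\subseteq\mathbb F_2^j$ of size exactly $\mu(z')$ that contains $\theta'_t(z')$ for every $t$ with $z'\in A'_t$. Put
$$S=\{(\theta_*(z_*)+x,\ z_*,\ z'):\ (z_*,z')\in Z,\ x\in\Omega(z')\}.$$
This set has the fibres required in Lemma 1.

For $u\ne0$, the difference $\hat1_S(u,\zeta)-\sum_t\hat1_{\Gamma_t}(u,\zeta)$ factors as
$$\Big(\sum_{z_*}(-1)^{u\cdot\theta_*(z_*)+\zeta_*\cdot z_*}\Big)\ \sum_{z'}(-1)^{\zeta'\cdot z'}E(z'),$$
where
$$E(z')=\sum_{x\in\Omega(z')}(-1)^{u\cdot x}-\sum_{t:\,z'\in A'_t}(-1)^{u\cdot\theta'_t(z')}.$$
The first factor has absolute value $2^g$, by (2).

If $\mu=\mu(z')\ge1$, the two sums in $E(z')$ have $\mu$ terms each and share at least one term. So $|E(z')|\le2(\mu-1)\le\mu(\mu-1)$. If $\mu=0$, then $E(z')=0$. By (9),
$$\sum_{z'}|E(z')|\le\sum_{s\ne t}|A'_s\cap A'_t|\le K^2\,2^{N-Ke-2g}.$$
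By (7), the difference therefore has absolute value at most $2^{2j-2+N-Ke-g}\le2^{N/2-2}$. With (10), this gives
$$2|\hat1_S(u,a,b)|\le Kc\,1_L(a/u,b)+c/4. \tag{11}$$

Adding (8) and (11) gives (3) with $T=\frac54c=\frac52\cdot2^{(m-j)/2}$. Lemma 1 now proves Proposition 2. ∎

## 5. Proof of Theorem C

Steps 1 and 2 extend the opening of the eight-variable argument of Lou, Xu and Wang [4] to all dimensions. Step 3 is new.

Let $n=2m\ge10$ and $M=2^{m-2}$, so that $8\mid M$. Let $f$ be balanced and put $v=\hat f/4$. For $a\neq 0$ we have
$$v(a)=-\frac12\sum_{x:\,f(x)=-1}\ \prod_i(1-2a_ix_i),$$
where coordinates are read as the integers 0 and 1. Expanding the product shows that $v$ is integer-valued. It also shows that, for suitable integers $c_i,c_{ik},c_{ikl}$ and for all $a$,
$$v(a)\equiv\sum_ic_ia_i-2\sum_{i<k}c_{ik}a_ia_k+4\sum_{i<k<l}c_{ikl}a_ia_ka_l\pmod8. \tag{12}$$
Such a congruence holds in every linear coordinate system.

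Suppose for a contradiction that $\max|\hat f|<2^m+8$, that is, $|v|\le M+1$. Write $\mathbb E$ for the uniform average. Parseval's identity reads $\mathbb E\,v^2=M^2$.

**Step 1: reduction modulo 4.** By (12), $v\bmod2$ is a linear function. It is nonzero, since otherwise $|v|\le M$ and $v(0)=0$ would contradict Parseval's identity. Choose coordinates with $v\equiv a_n\pmod2$.

For $\alpha\in\mathbb F_2^{n-1}$ put $v_0(\alpha)=v(\alpha,0)$ and $v_1(\alpha)=v(\alpha,1)$. By (12),
$$v_0\equiv2Q,\qquad v_1\equiv\varepsilon:=(-1)^{Q'}\pmod4.$$
Here $Q$ and $Q'$ are polynomials over $\mathbb F_2$ of degree at most 2 with the same quadratic part, and $Q(0)=0$. After a linear change of $\alpha$, this quadratic part is $\sum_{i=1}^r\alpha_{2i-1}\alpha_{2i}$ for some $r\ge0$.

Let $\rho$ be the density of $\{Q=1\}$. Then $\rho\ge(1-2^{-r})/2$. We have $|v_0|\le M$ everywhere, $|v_0|\le M-2$ where $Q=1$, and $v_0(0)=0$. Since $\mathbb E\,v_0^2+\mathbb E\,v_1^2=2M^2$, it follows that
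$$\mathbb E\,v_1^2>M^2+4(M-1)\rho. \tag{13}$$

**Step 2: the rank is large.** Put $w=\varepsilon v_1$. Then $w\equiv1\pmod4$ and $|w|\le M+1$, so $|w-1|\le M$. Hence
$$v_1^2=w^2\le M^2-1+2w.$$
Now $2v_1=\hat g$, where $g(x)=(f(x,0)-f(x,1))/2$ satisfies $|g|\le1$. The average $\mathbb E_\alpha\,\varepsilon(\alpha)(-1)^{\alpha\cdot x}$ is nonzero for exactly $4^r$ values of $x$, and there it equals $\pm2^{-r}$. So $2\,\mathbb E\,w\le2^r$. With (13) we obtain
$$2(M-1)(1-2^{-r})\le4(M-1)\rho<2^r-1.$$
This excludes $r=0$, and then gives $2^r>2(M-1)\ge14$. Thus $r\ge4$ and $\rho\ge15/32$.

**Step 3: reduction modulo 8.** Let $\Phi=(v_1-\varepsilon)/4\bmod2$, and let $\delta$ be the density of $\{\Phi=1\}$. We claim that $\delta\ge3/32$.

If $\mu_1,\mu_2,\dots$ are the monomials of $Q'$, then
$$\varepsilon=\prod_i(1-2\mu_i)\equiv1-2\sum_i\mu_i+4\sum_{i<k}\mu_i\mu_k\pmod8.$$
Together with (12), this expresses $v_1-\varepsilon$ modulo 8 as a multilinear integer polynomial. Its values on $\{0,1\}^{n-1}$ are divisible by 4, so by Möbius inversion its coefficients are too. Dividing by 4 gives
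$$\Phi=\sum_{1\le i<k\le r}\alpha_{2i-1}\alpha_{2i}\alpha_{2k-1}\alpha_{2k}+(\text{terms of degree at most }3).$$

Fix all variables except $\alpha_1,\dots,\alpha_6$ arbitrarily. The restriction $\Phi_0$ has degree 4, with quartic part
$$\alpha_1\alpha_2\alpha_3\alpha_4+\alpha_1\alpha_2\alpha_5\alpha_6+\alpha_3\alpha_4\alpha_5\alpha_6.$$
Consider the $6\times6$ matrix $\sum_{\alpha\in\mathbb F_2^6}\Phi_0(\alpha)\,\alpha\alpha^{\mathsf T}$ over $\mathbb F_2$. A multilinear polynomial sums over $\mathbb F_2^6$ to its coefficient of $\alpha_1\cdots\alpha_6$. So the diagonal entries vanish, and for $i\ne k$ the $(i,k)$ entry is the coefficient of $\prod_{l\ne i,k}\alpha_l$ in $\Phi_0$.

The matrix is therefore the permutation matrix of $(12)(34)(56)$, which has rank 6. Each point with $\Phi_0=1$ contributes a matrix of rank at most 1, so there are at least 6 such points. This holds for every restriction, so $\delta\ge6/64=3/32$, as claimed.

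**Step 4: the contradiction.** Where $\Phi=1$ we have $w\equiv5\pmod8$. As $8\mid M$ and $|w|\le M+1$, this forces $|v_1|\le M-3$. Hence
$$\mathbb E\,v_1^2\le(M+1)^2-8(M-1)\delta.$$
Comparing with (13),
$$2M+1>4(M-1)(\rho+2\delta)\ge\tfrac{21}8(M-1).$$
This gives $M<29/5$, contradicting $M\ge8$. ∎

## 6. What remains open

Our results do not decide whether equality holds in (1) for odd $m$ with $7\le m\le199$. We have not tried to optimise the threshold 201. The true order of $RB(2m)-2^m$ is also open. For large $m$ it lies between 8 and $O\big(2^{m/2}(\log m/m)^{1/4}\big)$.
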